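# A short proof of the Kostochka–Schweser–Stiebitz theorem by sliding colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Schweser and Stiebitz characterized the uncolorable degree-feasible configurations for DP-coloring of multigraphs with variable degeneracy. We give a short, self-contained proof of their full theorem. We color all vertices but one and move the uncolored vertex around, as in the 15-puzzle. Making the same moves in two colorings shows that, on a block, two usable colors of a vertex that have a common neighbor are twins. This gives the local structure of the cover, and three short cases finish the proof.

## 1. The theorem

Graphs are finite and loopless, and may have parallel edges. In a graph $G$, let $m(u,v)$ be the number of edges between $u$ and $v$, and let $d(v)=d_G(v)$ be the degree of $v$. A *block* is a connected graph without a cut vertex. The graph $tF$ arises from $F$ by replacing each edge with $t$ parallel edges.

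A *cover* $(X,H)$ of $G$ is a graph $H$ whose vertex set is the disjoint union of independent sets $X_v$, $v\in V(G)$, such that the edges between $X_u$ and $X_v$ form a union of $m(u,v)$ matchings. We call the sets $X_v$ *lists* and their elements *colors*. Let $\mu(x,y)$ be the number of edges of $H$ between $x$ and $y$, and put $\mu(x,S)=\sum_{y\in S}\mu(x,y)$. Then

$$\mu(y,X_v)\le m(u,v)\qquad (y\in X_u,\ u\ne v).\tag{1}$$

A *configuration* $(G,X,H,f)$ consists of a graph, a cover with nonempty lists, and a function $f:V(H)\to\{0,1,2,\dots\}$. It is *degree-feasible* if $f(X_v):=\sum_{x\in X_v}f(x)\ge d(v)$ for all $v$.

A *transversal* of an induced subgraph $F$ of $G$ is a set $S$ consisting of one color $S(v)\in X_v$ for each $v\in V(F)$. It is a *coloring* of $F$ if $H[S]$ is strictly $f$-degenerate. This means that $S$ contains no *core*, that is, no nonempty set $Z$ with $\mu(x,Z)\ge f(x)$ for all $x\in Z$. Equivalently, $S$ can be ordered so that each $x$ sends fewer than $f(x)$ edges to its predecessors.

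We call a configuration *hard* if it is degree-feasible, $G$ is connected, and $G$ has no coloring.

### Constructible configurations

Let $u,v$ be adjacent. Nonempty sets $A\subseteq X_u$ and $A'\subseteq X_v$ are *joined* if $|A|=|A'|$ and $\mu(x,y)=m(u,v)/|A|$ for all $x\in A$ and $y\in A'$.

A *layer* of width $s\geq 1$ is a union of $s$-element sets $A_v\subseteq X_v$, $v\in V(G)$, such that $A_u$ and $A_v$ are joined whenever $u,v$ are adjacent.

Suppose $G=tC_n$, with vertices $v_1,\dots,v_n$ in cyclic order. A *double layer* of width $s$ is a union of disjoint $s$-element sets $A_1,\dots,A_{2n}$ such that $A_i,A_{n+i}\subseteq X_{v_i}$ and cyclically consecutive sets are joined.

A configuration is *basic* if it has one of the following forms, with $f=0$ on all colors not mentioned.

- **(M)** $G$ is a block, and there is a layer $U$ of width $s$ with $f=d(v)/s$ on $U\cap X_v$ for each $v$.
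- **(K)** $G=tK_n$, and there are disjoint layers $U_1,\dots,U_k$ of widths $s_1,\dots,s_k$ with $f=tn_i/s_i$ on $U_i$. Here $n_1,\dots,n_k$ are positive integers with sum $n-1$.
- **(C)** $G=tC_n$. If $n$ is odd, there are two disjoint layers $U_1,U_2$ of widths $s_1,s_2$ with $f=t/s_i$ on $U_i$. If $n$ is even, there is a double layer of width $s$ on which $f=t/s$.

By (1), no edge of $H$ leaves a layer or a double layer. So in every basic configuration with $|G|\ge2$,

$$f(x)/d(v)\quad(x\in X_v)\quad\text{is constant on each component of }H.\tag{2}$$

Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ have exactly one common vertex. Restrict the cover to each $G_i$. Suppose also that $f=f_1+f_2$, where $f_i$ is a nonnegative integer function on the colors of $G_i$, extended by zero. Then the configuration on $G$ is a *merge* of the two configurations on $G_1$ and $G_2$. A configuration is *constructible* if it arises from basic ones by repeated merging.

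**Theorem 1** (Kostochka, Schweser and Stiebitz [6, Theorem 8]). *A configuration on a connected graph is hard if and only if it is constructible.*

Our layers and double layers are the "inflations of a $G$-cover" and "of a double $G$-cover" of [6]. Thus (M), (K), (C) and merging are the rules (K1), (K2), (K3)–(K4) and (K5) there. In [6], all lists are padded to a common size by colors with $f=0$. Our decomposition leaves the lists unchanged, so it proves the theorem with or without that convention.

## 2. Previous work and what is new

Borodin, Kostochka and Toft [2] proved Theorem 1 for simple graphs with the covers that come from ordinary vertex partitions. Their result contains Brooks' theorem and the characterization of degree-choosable graphs. Schweser and Stiebitz [8] extended it to multigraphs and hypergraphs. Ordinary DP-coloring, the case $f\equiv1$, was treated by Bernshteyn, Kostochka and Pron [1] and by Kim and Ozeki [5]. Lu, Wang and Wang [7] proved Theorem 1 for simple graphs, where the edges between two lists form a matching and inflations play no role.

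The only previous proof of the full theorem that I know is the one in [6]. It uses five propositions and a minimal-counterexample argument with twelve claims. It colors and deletes a vertex $v$, applies induction to $G-v$, and reconciles the layers obtained from different vertices and colors. Much of the work goes into recovering the inflations.

**The theorem is not new. The contribution is a simpler proof of its difficult part, the classification on blocks (Proposition 4).** There are three simplifications.

1. A sliding argument identifies the inflated sets as twin classes at the outset. It uses no induction and no case distinction.
2. For complete graphs, three slides around a triangle give one identity. It yields both the equality of the edge multiplicities and the partition into layers.
3. For blocks other than cycles and complete graphs, we delete an ear so that a block remains. The induction hypothesis is used only here, and only through (2). No block trees or end-blocks are needed.

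Several ingredients are known, and we reprove all that we use. Parts (a), (b) and (d) of Lemma 2 and the arguments of Section 5 are standard; compare [2, 6, 7]. Shifting colors to an uncolored vertex goes back to Gallai [3]. Comparing different colors of a deleted vertex, as in Case 3, is an idea used in [6, 7]. Ear decompositions were used for a digraph analogue of [2] by Gonçalves, Picasarri-Arrieta and Reinald [4].

## 3. Two lemmas

A coloring of $G-v$ is called a coloring *with hole $v$*. We write $S+x$ and $S-x$ for adding and removing a color.

**Lemma 2.** *Every hard configuration has the following properties.*

**(a) Extension.** *If the vertices left uncolored by a coloring $S$ induce a connected graph containing $v$, then $S$ extends to a coloring with hole $v$.*

**(b) Hole equation.** *If $T$ is a coloring with hole $v$, then*

$$f(x)=\mu(x,T)\qquad\text{for all }x\in X_v,\tag{3}$$

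*and $\mu(T(u),X_v)=m(u,v)$ for all $u\neq v$.*

**(c) Sliding.** *If $T$ is a coloring with hole $v$ and $x\in X_v$ is adjacent to $y=T(u)$, then $T-y+x$ is a coloring with hole $u$. We say that $y$ slides to $x$.*

**(d) Restriction.** *If $B$ is a connected induced subgraph and $S$ is a coloring of $G-V(B)$, then $f_S(x)=f(x)-\mu(x,S)$ defines a hard configuration on $B$.*

*Proof.* (a) Color the uncolored vertices other than $v$ in order of decreasing distance from $v$ in the uncolored graph. When we reach $u$, it still has an uncolored neighbor. By (1), the current coloring $S'$ satisfies $\sum_{x\in X_u}\mu(x,S')<d(u)\le f(X_u)$. So some $x\in X_u$ has $\mu(x,S')<f(x)$ and can be added.

(b) No color can be added to $T$, so $f(x)\le\mu(x,T)$ for all $x\in X_v$. With (1), this gives

$$d(v)\le f(X_v)\le\sum_{x\in X_v}\mu(x,T)=\sum_{u\ne v}\mu(T(u),X_v)\le\sum_{u\ne v}m(u,v)=d(v).$$

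Equality therefore holds term by term.

(c) By (3), $\mu(x,T-y)<\mu(x,T)=f(x)$.

(d) Given $v\in V(B)$, extend $S$ to a coloring $T$ with hole $v$. By (b), $f_S(x)=\mu(x,T\setminus S)\ge0$ for $x\in X_v$, and $f_S(X_v)=d_B(v)$. A coloring of $B$ with respect to $f_S$, ordered after $S$, would give a coloring of $G$. ∎

**Lemma 3.** *Let $G$ be a 2-connected simple graph that is neither complete nor a cycle. Then some induced subgraph $B$ is a block and contains both a vertex $u$ with exactly one neighbor outside $B$ and a vertex $w$ with none.*

*Proof.* Let $K$ be a maximal clique, so $2\le|K|<|G|$. Among the proper induced subgraphs that contain $K$ and are blocks, let $B$ be maximal. By 2-connectivity, there is a path with distinct ends in $B$ and a nonempty interior outside $B$. Let $P=up_1\dots p_\ell u'$ be a shortest such path. Since $V(B)\cup V(P)$ induces a block, it is all of $V(G)$.

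If $\ell=1$, then $p_1$ is the only vertex outside $B$. Take for $w$ a vertex of $K$ not adjacent to $p_1$.

If $\ell\ge2$, every edge incident with some $p_i$ belongs to $P$, since any other would give a shorter such path. So $up_1$ and $u'p_\ell$ are the only edges leaving $B$. As $G$ is not a cycle, $B$ has a third vertex, which we take for $w$. ∎

## 4. Blocks

**Proposition 4.** *Every hard configuration on a block is basic.*

*Proof.* We use induction on $n=|G|$. If $n=1$, then $f\equiv0$ and (M) holds. Let $n\ge2$.

Deleting the colors with $f=0$ leaves a hard configuration, and if that is basic, so is the original. We may therefore assume that $f>0$. Now every single color is a coloring of its vertex, and every $G-u$ is connected. By Lemma 2(a) and (b), for all $u\ne v$,

$$\text{each }y\in X_u\text{ lies in a coloring with hole }v,\text{ and }\mu(y,X_v)=m(u,v).\tag{4}$$

In particular, a slide can move the hole to any prescribed neighbor.

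Call two colors $y,y'$ in the same list *twins* if $\mu(y,z)=\mu(y',z)$ for every color $z$.

**Claim.** *Two colors $y,y'\in X_u$ with a common neighbor are twins.*

Let $x\in X_v$ be a common neighbor. By (4), there is a coloring $R+x$ with hole $u$. Sliding $x$ to $y$ or to $y'$ shows that $R+y$ and $R+y'$ are both colorings with hole $v$.

Given $w\ne u$, move the hole from $v$ to $w$ along a path in $G-u$. The two colorings agree outside $u$, so we can make the same slides in both. We obtain colorings $R'+y$ and $R'+y'$ with hole $w$. By (3),

$$\mu(z,y)=f(z)-\mu(z,R')=\mu(z,y')\qquad\text{for all }z\in X_w .$$

Since $w\neq u$ was arbitrary and $X_u$ is independent, the Claim follows.

**The twin classes.** Partition each list into *classes* of twins. Let $u,v$ be adjacent, and let $A\subseteq X_u$ be a class. By (4) and the Claim, the neighbors of $A$ in $X_v$ form exactly one class $A'$. Likewise, the neighbors of $A'$ in $X_u$ form $A$. On $A\times A'$ the multiplicity $\mu$ is a constant $c$, and (4) gives $c|A|=m(u,v)=c|A'|$. Thus $A$ and $A'$ are joined.

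So joining is a bijection between the classes of $X_u$ and those of $X_v$, and it accounts for all edges between these lists. In particular, all lists have the same number $k$ of classes. For a coloring $T$ with hole $v$ and a class $A\subseteq X_v$, equation (3) becomes

$$|A|\,f(x)=\sum_{u:\ T(u)\text{ is adjacent to }A}m(u,v)\qquad(x\in A).\tag{5}$$

If $k=1$, then $V(H)$ is a layer and (5) gives (M). Assume that $k\ge2$.

Since $f>0$, the sum in (5) is nonempty for every class of $X_v$. Each $T(u)$ is adjacent to at most one of these classes, so $v$ has at least $k$ neighbors. Hence $n\ge3$ and $G$ is 2-connected. We distinguish three cases according to the underlying simple graph of $G$.

**Case 1: it is a cycle.** Then $k=2$. Let $v$ have neighbors $u,w$, and let $A$ be a class of $X_v$. By (4), there is a coloring $T$ with hole $v$ such that $T(u)$ is adjacent to $A$. Then $T(w)$ must be adjacent to the other class, so (5) gives $|A|f(x)=m(u,v)$ for $x\in A$. By symmetry, also $|A|f(x)=m(v,w)$. Hence $G=tC_n$ for some $t$, and $f=t/|A|$ on every class $A$.

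Following the joins around the cycle shows that $V(H)$ consists of two disjoint layers or of one double layer. If there are two layers and $n$ is even, choose colors from them alternately. If there is a double layer and $n$ is odd, choose one color from each of $A_1,A_3,\dots,A_{2n-1}$. Either choice gives an independent transversal and hence a coloring of $G$, which is impossible. The two remaining possibilities are exactly (C).

**Case 2: it is complete.** Let $u,v,w$ be distinct vertices. Take any nonadjacent $y\in X_u$ and $z\in X_w$; such pairs exist because $k\ge2$. Let $x\in X_v$ be any neighbor of $y$. By Lemma 2(a), the coloring $\{y,z\}$ extends to a coloring $T$ with hole $v$.

Slide $y$ to $x$, then slide $z$ to a neighbor $y'\in X_u$, and then slide $x$ to a neighbor $z'\in X_w$. The result is the coloring $T-y-z+y'+z'$, again with hole $v$. Comparing the two hole equations at $x$ gives

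$$\mu(x,y)+\mu(x,z)=\mu(x,y')+\mu(x,z').$$

The color $z$ is adjacent to $y'$ but not to $y$, so $y,y'$ are not twins. By the Claim, $\mu(x,y')=0$. Multiplying by the size $s$ of the class of $x$, we get

$$m(u,v)+s\,\mu(x,z)=m(v,w).\tag{6}$$

Thus $m(u,v)\le m(v,w)$ for all distinct $u,v,w$. By symmetry equality holds, so $G=tK_n$ for some $t$.

Now (6) gives $\mu(x,z)=0$. In other words, nonadjacent colors in different lists have no common neighbor. So each class, together with the $n-1$ classes joined to it, is a layer. This partitions $V(H)$ into layers $U_1,\dots,U_k$, say of widths $s_1,\dots,s_k$.

Fix a coloring $T$ with a hole, and put $n_i=|T\cap U_i|$. Then $\sum_i n_i=n-1$. Slides preserve each $n_i$ and can move the hole to any vertex, so (5) gives $f=tn_i/s_i$ on all of $U_i$. Each $n_i$ is positive because $f>0$. Hence (K) holds.

**Case 3: it is neither.** Apply Lemma 3 to the underlying simple graph to obtain $B,u,w$, and regard $B$ as an induced subgraph of $G$. Let $p$ be the unique neighbor of $u$ outside $B$. Fix $y\in X_u$. By (4), a $u$–$w$ path in $B$ lifts to a path in $H$ from $y$ to some $z\in X_w$, using only colors of $B$.

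Let $x\in X_p$ be arbitrary. By (4), $x$ lies in a coloring with hole $u$. Let $S$ be the restriction of that coloring to $G-V(B)$. The configuration on $B$ given by $f_S$ is hard by Lemma 2(d), so it is basic by induction. Applying (2) to $y$ and $z$ gives

$$\frac{f(y)-\mu(y,x)}{d_B(u)}=\frac{f(z)}{d_B(w)}.$$

So $\mu(y,x)$ is the same for all $x\in X_p$. But $y$ is adjacent to exactly one of the $k\ge2$ classes of $X_p$, a contradiction. ∎

## 5. Proof of Theorem 1

**Hard implies constructible.** We use induction on $|G|$. By Proposition 4, we may assume that $G$ has a cut vertex $v$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are smaller connected graphs that share only $v$.

By Lemma 2(a), there is a coloring $T$ with hole $v$. Let $T_i$ be its restriction to $G_i-v$. By Lemma 2(d), the functions $f_1=f_{T_2}$ and $f_2=f_{T_1}$ give hard configurations on $G_1$ and $G_2$. These are constructible by induction. Outside $X_v$, each $f_i$ agrees with $f$ on its domain. For $x\in X_v$, equation (3) gives

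$$f_1(x)+f_2(x)=2f(x)-\mu(x,T)=f(x).$$

So the given configuration is their merge.

**Constructible implies hard.** The equalities $f(X_v)=d(v)$ hold in basic configurations and are preserved by merging. It remains to find a core in every transversal $T$ of $G$.

First consider a basic configuration. A single color with $f=0$ is a core, so assume that $T$ contains no such color.

- In (M), $T$ itself is a core.
- In (K), some $T\cap U_i$ has at least $n_i+1$ elements, and this set is a core.
- In (C), any two adjacent colors of $T$ form a core. For odd $n$, such a pair exists because two consecutive vertices use the same layer. For even $n$, an independent $T$ would have to meet every second set in the cyclic sequence $A_1,\dots,A_{2n}$. It would then meet both $A_i$ and $A_{n+i}$ for some $i$, which a transversal cannot do.

Now consider a merge at $v$. By induction, the restriction of $T$ to $G_i$ contains a core $Z_i$ for $f_i$. If some $Z_i$ avoids $T(v)$, it is a core for $f$. Otherwise $Z_1\cup Z_2$ is a core for $f$, since at $T(v)$ both the degrees and the function values add. ∎

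## 6. The low-vertex theorem

For completeness, we derive the Gallai-type theorem of [6], from which that paper obtains its Brooks-type results and Gallai-type edge bounds. The deduction follows [6] and needs only Proposition 4.

Let $\mathcal P$ be a class of graphs closed under isomorphism, induced subgraphs and disjoint unions, containing a nonempty graph but not all graphs. Let $\mathrm{CR}(\mathcal P)$ consist of the graphs outside $\mathcal P$ whose proper induced subgraphs all lie in $\mathcal P$. Let $r$ be the least minimum degree of a graph in $\mathrm{CR}(\mathcal P)$.

A cover of $G$ is *$\mathcal P$-critical* if $G$ has no transversal $T$ with $H[T]\in\mathcal P$, but every $G-v$ has one. A vertex $v$ is *low* if $d_G(v)=r|X_v|$.

**Corollary 5** ([6, Theorem 4]). *Given a $\mathcal P$-critical cover of $G$, let $B$ be a block of the subgraph induced by the low vertices. Then $B=tK_n$, or $B=tC_n$, or $B=sB'$, where either $B'\in\mathrm{CR}(\mathcal P)$ is $r$-regular, or $B'\in\mathcal P$ and $\Delta(B')\le r$.*

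*Proof.* We may assume that $|B|\ge2$, so the lists on $B$ are nonempty. By criticality and closure under induced subgraphs, $G-V(B)$ has a transversal $S$ with $H[S]\in\mathcal P$. On the colors of $B$, put $f(x)=\max\{0,r-\mu(x,S)\}$. By (1), for $v\in V(B)$,

$$f(X_v)\ge r|X_v|-\bigl(d_G(v)-d_B(v)\bigr)=d_B(v).$$

Adding a vertex of degree less than $r$ to a graph in $\mathcal P$ gives a graph in $\mathcal P$, since the new vertex lies in no induced member of $\mathrm{CR}(\mathcal P)$. So a coloring of $B$, added to $S$ in order, would give a transversal $T$ of $G$ with $H[T]\in\mathcal P$. The configuration on $B$ is therefore hard, and it is basic by Proposition 4.

In cases (K) and (C) we are done. In case (M), the width $s$ divides all multiplicities of $B$. Thus $B=sB'$, and $\Delta(B')=\max f\le r$. If $B'\notin\mathcal P$, then $B'$ has an induced subgraph in $\mathrm{CR}(\mathcal P)$, which has minimum degree at least $r$. As $B'$ is connected and $\Delta(B')\le r$, this subgraph is $B'$ itself and is $r$-regular. ∎
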